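# Hall Resistivity of Easy-Axis Ferromagnetic Films near the Curie Point

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dependence of the Hall effect on temperature and magnetic field is studied for electrons coupled to the critical core spins of a two-dimensional easy-axis (Ising) ferromagnet. The Kubo conductivity with a fixed relaxation rate is treated to all orders in the Hund coupling and the spin-orbit coupling, and no spin correlation is decoupled. It is proved that the Hall conductivity is $(K_0+K_1t)m+O(|t|^{1+\theta}m+B)$ with $\theta>0$, where $m$ is the magnetization and $t$ the distance from the Curie point. The constants are the same on both sides of the transition. The Hall conductivity per unit magnetization therefore has neither a kink nor a Fisher–Langer singularity. For $K_0\ne0$ the Hall resistivity has the critical exponents of the magnetization, and the critical peak belongs to the Hall coefficient.

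## I. INTRODUCTION

Manganese-oxide films show a colossal magnetoresistance near their Curie temperature $T_c$ [1], and their Hall effect is anomalous in the same range [2, 3]. In these and other ferromagnets, Hall data are analysed with the empirical law $\rho_H=R_0B+R_sM$ [4]. Its validity is not obvious near $T_c$, where the spins that scatter the electrons are correlated over all distances.

Several mechanisms have been discussed. Zou [5] inserted a spin-fluctuation lifetime into Drude formulas and predicted a maximum of the Hall resistivity near $T_c$, which a field lowers and shifts upward. Kondo [6] related skew scattering to a three-spin correlation, evaluated in mean field. Ye et al. [7] proposed a Berry-phase mechanism and argued that $R_s$ has the energy-like singularity that Fisher and Langer [8] found for the diagonal resistivity. Lyanda-Geller et al. [3] obtained a scaling function of the magnetization for hopping carriers. Scattering by chiral fluctuations has been treated in perturbation theory and by simulation [9]. Linearity in the magnetization has been attributed to long-wavelength rotations of the moments [10], and questioned in a recent band calculation [11]. To our knowledge, no treatment controls both the electron–spin coupling and the critical fluctuations.

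In this paper both are controlled for an easy-axis film. We prove that, uniformly near the critical point,

$$\sigma_H=(K_0+K_1t)\,m+O\big(|t|^{1+\theta}m+B\big),\qquad \theta>0. \tag{1}$$

The main step is an expansion of an arbitrary odd function of Ising spins. The closest earlier result is due to Gheissari, Hongler and Park [12]. They found the ratio of a fixed odd correlation to the magnetization, with its first finite-size correction, at $T=T_c$ and $B=0$. Lattice fermion modes were constructed in [13], and expansions of this type are used heuristically in conformal perturbation theory [14]. Equation (1) needs one more order, a perturbation in both temperature and field, and constants that grow only polynomially with the range of the function.

Section II gives the model and the derivation, Sec. III the consequences, and Sec. IV the conclusion.

## II. FORMALISM

### A. Model and Kubo formula

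As in [5], the core spins occupy a square lattice and interact through an effective nearest-neighbour exchange $A$. An isotropic film has no Curie point, so we take the easy-axis limit $s_i=\pm1$, with weight

$$\exp\Big(\beta\sum_{\langle ij\rangle}s_is_j+h\sum_is_i\Big),\qquad \beta=A/k_BT,\quad h\propto B/T\ge0 .$$

We put $t=\beta-\beta_c$, where $\sinh2\beta_c=1$, and $m=\langle s_0\rangle$. Zero field means $B\to0^+$. The mobile electrons have the one-particle Hamiltonian

$$H=H_0(B)+\sum_i\big(W_i-Js_i\,\mathbf n_i\cdot\boldsymbol\sigma_i\big). \tag{2}$$

Here $H_0$ is any translation-invariant hopping of finite range, with finitely many orbitals and arbitrary spin-orbit terms. It is time-reversal invariant at $B=0$, and $B$ enters through Peierls phases and a Zeeman term. The bounded potentials $W_i$ and the unit vectors $\mathbf n_i$ are independent of the $s_i$, and independent and identically distributed from site to site. They allow for impurities and local tilts. The Hund coupling $J$ is arbitrary.

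With $e=\hbar=1$ and a relaxation rate $\Gamma>0$, the Kubo formula is [15]

$$\sigma_{ab}=\frac1{\rm Area}\sum_{n,n'}v^a_{n'n}v^b_{nn'}\,\Omega(E_n,E_{n'}),\qquad \Omega(E,E')=-\frac{f(E)-f(E')}{(E-E')[\Gamma+i(E-E')]}, \tag{3}$$

where $v$ is the velocity and $f$ the Fermi function at chemical potential $\mu$. The Hall conductivity is $\sigma_H=(\sigma_{xy}-\sigma_{yx})/2$.

Cut $\Omega$ off smoothly outside the bounded spectrum. Its Fourier transform $\hat\Omega$ then decays faster than any power, and $\sigma_{ab}=\langle F_{ab}\rangle$ with

$$F_{ab}(s)=\iint du\,du'\,\hat\Omega(u,u')\,\overline{{\rm tr}\langle0|v^ae^{iuH}v^be^{iu'H}|0\rangle}.$$

The bar is the average over $W_i$ and $\mathbf n_i$. Conjugating $H$ by exponential weights gives $|\langle x|e^{iuH}|x'\rangle|\le e^{C|u|-|x-x'|}$. Together with Duhamel's formula this has two consequences.

First, $|\partial_BH_{xx'}|\le C(1+|x|)$ in the symmetric gauge. Hence $F_{ab}$ differs from its value at $B=0$ by $O(B)$, uniformly in $s$.

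Second, let $\Lambda_\ell=[-\ell,\ell]^2$ and replace $s_i$ by zero outside $\Lambda_\ell$. The change of the integrand is exponentially small in $\ell$ unless $|u|+|u'|>c\ell$. So $F_{ab}$ changes by less than any power of $1/\ell$.

At $B=0$, time reversal followed by Hermitian conjugation reverses the order of the operators and sends $v\to-v$, $s\to-s$. Cyclicity of the trace per site then gives $\langle F_{xy}(s)\rangle=\langle F_{yx}(-s)\rangle$ in any translation-invariant spin distribution. Only the part of $F_{xy}-F_{yx}$ that is odd under $s\to-s$ therefore contributes. Taking differences of successive truncations,

$$\sigma_H=\sum_{\ell\ge1}\langle F_\ell\rangle+O(B),\qquad \|F_\ell\|\le C_N\ell^{-N}\ \text{ for every }N. \tag{4}$$

Here $F_\ell$ is an odd function of the spins in $\Lambda_\ell$, and $\|\cdot\|$ is the maximum norm. Derivatives of $F_\ell$ in $T$, $\mu$ and $J$ obey bounds of the same form.

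The rest of this section proves the following. For every odd $F$ on $\Lambda_\ell$ with $\|F\|\le1$ there are numbers $\mathcal R_0(F)$ and $\mathcal R_1(F)$ such that, for small $|t|$ and $h$,

$$\big|\langle F\rangle-(\mathcal R_0+t\mathcal R_1)m\big|\lesssim\ell^p\big(|t|^{1+\theta}m+h\big),\qquad |\mathcal R_0|+|\mathcal R_1|\lesssim\ell^p. \tag{5}$$

The sign $\lesssim$ hides constants independent of $F,\ell,t,h$ and the radius $r$ used below. The fixed exponent $p$ may increase from line to line.

### B. A bound on odd correlations

Take any ferromagnetic Ising model with non-negative fields. Represent the fields by bonds to an extra spin fixed at $+1$. Reverse the sign of some lattice bonds. Let $[g]$ be the sum of $g(s)$ against the new Boltzmann weight, divided by the original partition function.

In the random-cluster expansion [16], a configuration of open bonds keeps its original weight if every open cycle contains an even number of reversed bonds. Otherwise it has weight zero. Call the first event $U$; it is decreasing.

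If $g$ is odd, flipping all clusters not attached to the extra spin shows that $g$ averages to zero unless a site of its support is attached. The site $x$ is attached with probability $\langle s_x\rangle$. The FKG inequality therefore gives

$$|[g]|\le\|g\|P(U)\quad\text{for all }g,\qquad |[g]|\le\|g\|P(U)\sum_{x\in{\rm supp}\,g}\langle s_x\rangle\quad\text{for odd }g. \tag{6}$$

At $\beta_c$, rectangles of bounded aspect ratio are crossed with probability bounded below, uniformly in size and boundary conditions [17]. Each dyadic annulus thus contains an open circuit with conditional probability at least $c>0$.

Suppose that exactly two plaquettes are frustrated, at a distance of order $r$, inside a region with $\beta\ge\beta_c$. An open circuit around just one of them violates $U$. Hence

$$P(U)\lesssim r^{-\kappa}\qquad\text{for some }0<\kappa\le\tfrac12. \tag{7}$$

Call a model *$r$-critical* if all bonds touching $\Lambda_r$ equal $\beta_c$ and there is no field in $\Lambda_r$. Outside it may have any non-negative couplings and fields. Let $Y$ be $1$, a bond product $\epsilon_e=s_xs_{x'}$, or a single spin, located outside $\Lambda_r$. In the first two cases let $w$ be the largest $\langle s_x\rangle$ on $\Lambda_r\cup{\rm supp}\,Y$. In the third case let $w=1$.

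### C. Fermion correlations

We use the transfer-matrix fermions and their order–disorder form [18]. Fix the spins outside $\Lambda_r$. The interior sum is a matrix element of $D_rVD_{r-1}\cdots VD_{-r}$. Here $V=\exp(\beta_c\sum X_x)$, and $D_y$ is $\exp(\beta_c\sum Z_xZ_{x+1})$ times the boundary terms of row $y$, with $X,Z$ Pauli matrices.

Add a site on the left, on which $V$ does not act, starting with $Z=+1$. Multiply the left boundary terms by its $Z$, so that they become fermion bilinears. Including this site in the string, define

$$a_x=\Big(\prod_{x'<x}X_{x'}\Big)Z_x,\qquad b_x=ia_xX_x .$$

These are Majorana operators, with $X_x=-ia_xb_x$ and $Z_xZ_{x+1}=-ib_xa_{x+1}$.

A *corner* is an operator $a_x$ or $b_x$ placed just before or just after some $D_y$. For an even list $I$ of corners, let $\Phi_I$ be the normalized sum over all spins with $s_0Y$ and these corners inserted. The corners are time-ordered with the sign of the permutation, and antisymmetrized at equal times.

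Each corner inserts one spin and reverses a line of bonds. The line runs from an adjacent plaquette to the left side of the box and then up that side. Thus $\Phi_I$ is a phase times an expression $[g]$, and (6) gives

$$|\Phi_I|\le(|I|+3)\,w .$$

Away from the boundary, passing $V$ acts on the pairs $(a_x,b_x)$, and passing $D_y$ acts on the pairs $(b_x,a_{x+1})$. In both cases the matrix is

$$\begin{pmatrix}\sqrt2&-i\\ i&\sqrt2\end{pmatrix}. \tag{8}$$

Passing $s_0=Z_0$ reverses $a_x$ for $x\ge1$ and $b_x$ for $x\ge0$. A function of one corner that obeys these linear rules is called a *solution*.

In each argument, $\Phi_I$ obeys the rules up to anticommutators with the other corners. Introduce a Grassmann generator $\xi_c$ for each corner and write $\Phi=\sum_I\Phi_I\xi_I$. Each rule then takes the form

$$\mathcal L\Phi=j\,\Phi. \tag{9}$$

Here $\mathcal L$ is a linear combination of the derivatives $\partial/\partial\xi_c$, and $j$ is a linear combination of the $\xi_c$. Both are independent of the exterior and of $Y$.

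We also need a reference state. Take the homogeneous model with $h=0^+$, $\beta>\beta_c$ and $Y=1$. There $\Phi_I$ does not depend on $r$, because the lines can be deformed by flipping spins that are not inserted. By (6), $|\Phi_I|/m\le|I|+1$.

Choose a sequence $\beta\downarrow\beta_c$ along which all these ratios converge, and call the limit $\Phi^0$. It satisfies (9) in the whole plane, and $\Phi^0_\emptyset=1$. Its quadratic part $\mathcal G$ therefore satisfies $\mathcal L\mathcal G=j$. It follows that

$$\Psi=e^{-\mathcal G}\Phi\quad\text{satisfies}\quad\mathcal L\Psi=0. \tag{10}$$

So $\Psi_I$ is antisymmetric and is a solution in each argument.

### D. Estimate for a single solution

We construct five fixed linear functionals of a solution $u$ in $\Lambda_r$. Each depends only on values near the origin. One is a value $\lambda_0$ of $u$. The others, $\lambda_n$ and $\lambda_n'$ with $n=1,2$, satisfy

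$$|\lambda_n(u)|+|\lambda'_n(u)|\lesssim r^{1/2-n}\max_{\partial\Lambda_r}|u|, \tag{11}$$

where $\partial\Lambda_r$ is a boundary layer of fixed width. We show that for every corner $c$,

$$u(c)=\sum_\lambda\alpha_\lambda(c)\lambda(u)+{\rm rem}_c(u),\qquad |\alpha_\lambda(c)|\lesssim(1+|c|)^p,\quad |{\rm rem}_c(u)|\lesssim(1+|c|)^pr^{-5/2}\max_{\Lambda_r}|u|. \tag{12}$$

The sum runs over the five functionals, and the coefficients do not depend on $r$.

**Reduction to a half-plane.** Record $u=(a,b)$ halfway through each $D_y$. These values and the corner values are local linear combinations of one another. Use the generating functions $\sum a_xz^x$ and $\sum b_xz^x$, with $z=e^{ik}$. Multiplying the matrices (8) gives $u(y+1)=Mu(y)$, where

$$M=\begin{pmatrix}2-\cos k&-i\gamma\,q(z)^2\\ i\gamma\,q(1/z)^2&2-\cos k\end{pmatrix},\qquad q(z)=\sqrt{(1-z)\big(1-(3-2\sqrt2)z\big)},$$

and $\gamma=(1+\sqrt2)/2$. The eigenvalues are $e^{\pm\omega}$, with $\cosh\omega=2-\cos k$ and $\sinh\omega=\gamma q(z)q(1/z)$. The row vector $(q(1/z),-iq(z))$ is a left eigenvector for $e^{\omega}$.

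Reflect the lower half of $u$ by $(a,b)(x,y)\mapsto(a,-b)(x,-y)$, which preserves the evolution. Take the half-sum and half-difference with the upper half. The sign rule at $s_0$ shows that these are upper half-plane solutions of two types. On the row $y=0$:

- in type I, $a_x=0$ for $x\ge1$ and $b_x=0$ for $x\le-1$;
- in type II, $a_x=0$ for $x\le0$ and $b_x=0$ for $x\ge0$.

**Test functions.** For a Laurent polynomial $P$, define row vectors $\vartheta(x,y)$ by

$$\sum_x\vartheta(x,y)z^{-x}=P(z)e^{-\omega y}\times\begin{cases}(q(1/z),\,-iq(z))&\text{type I},\\ (1/q(z),\,-i/q(1/z))&\text{type II}.\end{cases}$$

The pairing $\lambda_P(u)=\sum_x\vartheta(x,0)u(x,0)$ is a finite sum. To evaluate it, write $q=\sum q_jz^j$ and $1/q=\sum q_j'z^j$. Both sequences are bounded. For $n\ge1$ the pairings are:

| | $P=z^n$ | $P=1$ | $P=z^{-n}$ |
|---|---|---|---|
| type I | $\sum_{j\le n}q_ja_{j-n}$ | $a_0-ib_0$ | $-i\sum_{j\le n}q_jb_{n-j}$ |
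| type II | $-i\sum_{j<n}q'_jb_{j-n}$ | $0$ | $\sum_{j<n}q'_ja_{n-j}$ |

Say that $P$ has level $n\ge1$ if it is divisible by $(1-z)^{n-1}$ in type I, or by $(1-z)^n$ in type II. The symbol of $\vartheta(\cdot,0)$ is then $O(|k|^{n-1/2})$, and each derivative costs a factor $1/|k|$.

We use an elementary Fourier bound. A symbol of order $|k|^\nu$ with this property, multiplied by $e^{-\omega y}$, has transform

$$O\big((1+|x|+y)^{-\nu-1}\big),\qquad \nu>-1. \tag{13}$$

Indeed, integration by parts bounds the dyadic piece $|k|\sim\delta$ by $C_N\delta^{\nu+1}e^{-c\delta y}(1+\delta|x|)^{-N}$, and the sum over $\delta$ gives (13).

Since $\vartheta(y+1)M=\vartheta(y)$, the pairing is conserved from row to row. Cut it off to the half-box. Then $\lambda_P(u)$ equals a sum of $O(r)$ boundary terms, each at most $Cr^{-n-1/2}\max_{\partial\Lambda_r}|u|$. This proves the bound (11) for each fixed $P$ of any level $n$.

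We take $\lambda_0=a_0$. For $n=1,2$ we take $\lambda_n$ of type I with $P=(1-z)^{n-1}$, and $\lambda_n'$ of type II with $P=(1-z)^n$.

**Proof of (12) on the row $y=0$.** The triangular relations in the table are inverted by the coefficients of $1/q$ and $q$. So each value at $x$ is a bounded multiple of $a_0$ plus functionals $\lambda_P$, where $P$ has bounded coefficients and powers between $-|x|$ and $|x|$.

Expand $P$ in a Taylor series at $z=1$. The low terms give the four functionals, with coefficients $O((1+|x|)^3)$. The remainder is a combination of translates of a level-3 polynomial, with total weight $O((1+|x|)^4)$. This gives (12) with $p=4$ for $|x|\le r/4$. For larger $|x|$, the remainder bound already follows from (11) and the size of the coefficients.

**Proof of (12) off the row.** Since $M+M^{-1}=4-z-1/z$, each component of $u$ is discrete harmonic in the upper half-box. Subtract the Poisson extension of its data on the segment $|x|\le r$. The difference is bounded by $2\max|u|$ and extends harmonically by odd reflection. Its eighth horizontal difference is therefore $O(r^{-8}\max|u|)$ in the inner half of the box.

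The eighth difference of the Poisson kernel has symbol $(1-z)^8e^{-\omega y}$, so by (13) it decays as $(1+|x|+y)^{-9}$. Sum the row expansion against this kernel. The sums converge, and extending the coefficient sums to infinity costs $O(r^{-5})$ times a polynomial in $|c|$. Hence the eighth difference of $u$ has an expansion (12). Finally use

$$M^y=\sum_{i<8}\binom yi(M-1)^i+\sum_{y'=0}^{y-8}\binom{y-1-y'}7M^{y'}(M-1)^8 .$$

Every entry of $M-1$ is divisible by $1-z$. So $u(x,y)$ is a combination, with polynomially bounded weights, of row values and eighth differences. This proves (12) in the inner half of the box. Elsewhere it follows by increasing $p$. The lower half-plane is obtained by reflection.

### E. Expansion of an odd function

First apply (11) and (12) to $e^{-\mathcal G}\Phi^0$. Each of its components is bounded in the whole plane. Letting $r\to\infty$ leaves only $\lambda_0$ in each argument, and antisymmetry then removes every component of positive degree. Thus $\Phi^0=e^{\mathcal G}$. The coefficients of $e^{\pm\mathcal G}$ in degree $n$ are at most $n+1$ in modulus, and (10) gives

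$$|\Psi_I|\le C^{|I|+1}w. \tag{14}$$

Take the spanning tree of $\Lambda_\ell$ made of all horizontal bonds and the leftmost column. Any odd $F$ equals $s_0\,g(\{\epsilon_e\})$, with $e$ in the tree and $\|g\|=\|F\|\le1$.

Each $\epsilon_e$ is a pair of corners. A horizontal bond is $-ib_xa_{x+1}$, placed after $D_y$. A vertical bond is a pair $a_x$, $a_x$ on the two sides of $V$, since $a_xVa_x=Z_xVZ_x$. Different bonds of the tree use different corners. Expand $g$ in products of the $\epsilon_e$ and insert $\Phi=e^{\mathcal G}\Psi$. This gives

$$\langle FY\rangle=\sum_Ic_I\Psi_I,\qquad |c_I|\le|\Lambda_\ell|, \tag{15}$$

where $I$ runs over even subsets of the tree corners.

To see the bound on $c_I$, note that $c_I$ is obtained by deleting the corners $I$ from the expansion and evaluating the rest in $\Phi^0$. Deletion replaces $g$ by its difference $\frac12(g|_{\epsilon_e=1}-g|_{\epsilon_e=-1})$ in each bond touched by $I$. This operation does not increase the norm.

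Deletion also leaves some unpaired corners. They insert an even number of spins and some lines of reversed bonds. Commuting their strings through the remaining pairs multiplies each $\epsilon_e$ by a fixed sign. Thus $c_I$ is a limit of ratios $[\tilde g]/m$, with $\tilde g$ odd on $\Lambda_\ell$ and $\|\tilde g\|\le1$. Equation (6) gives the bound.

Now insert (12) into every argument of $\Psi_I$ in (15). By antisymmetry each of the five functionals occurs at most once. Take $r$ larger than a sufficiently high fixed power of $C\ell$. There are three kinds of terms.

*Degree $n\ge4$.* At most one factor is $\lambda_0$, and at most two are of level 1. Each other factor gives at least $r^{-3/2}$. There are at most $(C\ell^2)^n$ sets $I$. By (14) and (15) these terms total at most

$$w\sum_{n\ge4}(C\ell^p)^n\,r^{-1-3(n-3)/2}\lesssim\ell^{4p}r^{-5/2}w .$$

*Degree 2, fast terms.* A term containing a remainder, or two level-2 functionals, is $O(\ell^pr^{-5/2}w)$.

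For a level-1 functional paired with a level-2 functional, apply (11) at radius $r/4$ in one argument and at radius $r/2$ in the other. The two corners are then a distance of order $r$ apart. Equations (6) and (7) bound $\Phi_{cc'}$ by $Cr^{-\kappa}w$ and $\mathcal G_{cc'}$ by $Cr^{-\kappa}$. Hence $|\Psi_{cc'}|\lesssim r^{-\kappa}w$, and the term is $O(\ell^pr^{-2-\kappa}w)$.

*Slow terms.* Six terms remain:

$$\Psi_\emptyset,\quad\Psi(\lambda_0,\lambda_1),\quad\Psi(\lambda_0,\lambda_1'),\quad\Psi(\lambda_0,\lambda_2),\quad\Psi(\lambda_0,\lambda_2'),\quad\Psi(\lambda_1,\lambda_1').$$

Their coefficients form a vector $\mathbf c(F)$ of size $O(\ell^p)$. It is linear in $F$ and independent of $r$, $Y$ and the exterior.

We remove the slow terms with the six spins at $v=(0,0),(\pm1,0),(0,\pm1),(1,1)$. The six vectors $\mathbf c(s_v)$ are linearly independent, as we now show.

Suppose that $L=\sum d_vs_v\ne0$ has $\mathbf c(L)=0$. Consider the critical plane with a unit field at one distant site $x$. There $\langle L\rangle=\tanh(1)\langle Ls_x\rangle_c$, where $\langle\cdot\rangle_c$ is the critical average. It is known that $\langle s_0s_x\rangle_c=C|x|^{-1/4}(1+o(1))$ in all directions, with $C>0$ [19]. Taking $r\sim|x|/2$, we have $w\lesssim|x|^{-1/4}$, and the estimates above give

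$$\langle Ls_x\rangle_c=O(|x|^{-9/4-\kappa}).$$

For a smooth $\varphi$ with compact support away from the origin, this implies

$$\sum_x\varphi(x/N)\langle Ls_x\rangle_c=O(N^{-1/4-\kappa}).$$

On the other hand, the six points determine all quadratic polynomials, so $\{d_v\}$ has a nonzero moment of some lowest order $n\le2$. Summation by parts evaluates the same sum as

$$N^{7/4-n}\Big[C\int|x|^{-1/4}\,\mathcal D\varphi\,d^2x+o(1)\Big],$$

where $\mathcal D\ne0$ is a homogeneous differential operator of order $n$.

The distribution $\mathcal D|x|^{-1/4}$ is nonzero, as its Fourier transform shows. It has non-integer homogeneity, so it is not supported at the origin. The integral is therefore nonzero for a suitable $\varphi$. The sum is then at least of order $N^{-1/4}$, which is a contradiction.

There is consequently a combination $L_F=\sum d_vs_v$ with $\mathbf c(L_F)=\mathbf c(F)$ and $|d_v|\lesssim\ell^p$. For $G=F-L_F$, in every $r$-critical model,

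$$|\langle GY\rangle|\lesssim\ell^p(1+r)^{-2-\kappa}\,w. \tag{16}$$

For $r$ below the power of $\ell$ required above, (16) follows directly from (6) after increasing $p$; in that case $w$ also takes account of the support of $G$.

### F. Perturbation in temperature and field

Set $\mathcal R_0(F)=\sum d_v$. By translation invariance, $\langle G\rangle=\langle F\rangle-\mathcal R_0m$ in the physical model.

Let $\rho=\lfloor(|t|+h)^{-1/2}\rfloor$. Start from the model that is $\rho$-critical and has the physical parameters everywhere else. Restore the physical parameters linearly, one square shell at a time, from the outside inward. Then

$$\langle G\rangle=\langle G\rangle_{\rm start}+\sum_{r=0}^{\rho}\int_0^1d\tau\Big[t\sum_{e\in{\rm shell}\ r}\langle G;\epsilon_e\rangle_{r,\tau}+h\sum_{x\in{\rm shell}\ r}\langle G;s_x\rangle_{r,\tau}\Big], \tag{17}$$

where the semicolon denotes a covariance. The model $(r,\tau)$ is $(r-1)$-critical.

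In all these models every magnetization is at most $Cm$. For $t\ge0$ this is the Griffiths inequality. For $t<0$, first raise all fields to $h$, which increases the magnetizations. The remaining change of couplings multiplies random-cluster probabilities by at most $e^{C|t|\rho^2}\le C'$.

Each shell has $O(1+r)$ terms, so (16) makes the sum in (17) converge uniformly in $\rho$. The starting term is $O(\ell^p\rho^{-2-\kappa}m)$. Therefore

$$|\langle F\rangle-\mathcal R_0(F)m|\lesssim\ell^p(|t|m+h). \tag{18}$$

In particular $\mathcal R_0(F)=\lim_{t\downarrow0}\langle F\rangle/m$ at zero field. Thus $\mathcal R_0$ is linear, $\mathcal R_0(s_x)=1$ and $\mathcal R_0(G)=0$.

It remains to extract the term linear in $t$. The model $(r,\tau)$ differs from the physical one on $O((1+r)^2)$ bonds and sites. Remove this difference by a linear interpolation, bounding the derivative with (6). Then apply (18) to $G\epsilon_e$ and to $G$. The result is

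$$\langle G;\epsilon_e\rangle_{r,\tau}=\mathcal R_0(G\epsilon_e)\,m+O\big(\ell^p(1+r)^p(|t|m+h)\big). \tag{19}$$

Divide by $m$, let $t\downarrow0$ at zero field, and compare with (16). This gives $|\mathcal R_0(G\epsilon_e)|\lesssim\ell^p(1+r)^{-2-\kappa}$. The series

$$\mathcal R_1(F)=\sum_e\mathcal R_0(G\epsilon_e)$$

therefore converges absolutely and is $O(\ell^p)$.

If $h\ge|t|$, (5) already follows from (18). If $h<|t|$, use (19) in (17) for $r\le r_0=|t|^{-1/(2p+4)}$, and use (16) for larger $r$. The total error is at most a constant times

$$\ell^p\Big[|t|\,r_0^{p+2}(|t|m+h)+|t|\,r_0^{-\kappa}m+\rho^{-2-\kappa}m+h\Big].$$

This proves (5), with $\theta=\kappa/(2p+4)$.

## III. RESULTS AND DISCUSSIONS

Expand each $F_\ell$ in (4) about $T_c$. By (6), the second-order remainder contributes $O(t^2m)$. The rapid decay in (4) absorbs the factor $\ell^p$ in (5), so the sum over $\ell$ converges. This proves (1), with

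$$K_0=\sum_\ell\mathcal R_0(F_\ell),\qquad K_1=\sum_\ell\big[\mathcal R_1(F_\ell)+\mathcal R_0(\partial_tF_\ell)\big], \tag{20}$$

evaluated at $T_c$. The result holds for every $J$, every spin-orbit coupling and every $\Gamma>0$, uniformly for $\mu$ in a bounded interval.

**The leading coefficient.** $K_0$ does not vanish identically. Take $W_i=0$, $\mathbf n_i=\hat z$ and the Rashba band

$$H_0=\varepsilon_k+\lambda(\sigma^x\sin k_y-\sigma^y\sin k_x).$$

To first order in $J$ the Hall observable is linear in the spins. Since $\mathcal R_0(s_x)=1$, to this order $K_0$ equals the Hall conductivity of the uniformly polarized crystal. Evaluating (3) for the two bands gives

$$K_0=4J\lambda^2\int\frac{d^2k}{(2\pi)^2}\,\frac{\cos k_x\cos k_y}{\Gamma^2+4d_k^2}\,\frac{f(\varepsilon_k-d_k)-f(\varepsilon_k+d_k)}{2d_k}+O(J^2),$$

where $d_k=|\lambda|(\sin^2k_x+\sin^2k_y)^{1/2}$. The integral is positive for a degenerate band with a small Fermi pocket around $k=0$. We assume $K_0\ne0$ from now on.

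**Temperature and field dependence.** For a film with square symmetry, inverting the conductivity tensor turns (1) into

$$\frac{\rho_H}{\rho_{xx}^2+\rho_H^2}=(K_0+K_1t)\,m+O\big(|t|^{1+\theta}m+B\big). \tag{21}$$

The magnetization is concave in $h\ge0$ [20], and $m(T_c,h)$ is of order $h^{1/15}$ [21]. Hence $B/m\to0$ along every path to the critical point with $m>0$. The conductivity $\sigma_{xx}$ is continuous there, because the critical Gibbs state is unique, and it is positive by (3). With $\rho_c$ the critical diagonal resistivity,

$$\rho_H=K_0\,\rho_c^2\,m\,(1+o(1)). \tag{22}$$

The known Ising exponents [21, 22] now give:

- $|\rho_H|\sim(T_c-T)^{1/8}$ in zero field below $T_c$;
- $|\rho_H|\sim B^{1/15}$ on the critical isotherm;
- $|\rho_H|/B\sim(T-T_c)^{-7/4}$ in weak field above $T_c$.

In this model the Hall resistivity is thus an asymptotically exact measure of the order parameter.

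**The Hall peak.** By (22), $\rho_H$ tends to zero at the critical point. It cannot have a maximum there that grows as the field is reduced, as was predicted in [5]. The quantity called the Hall resistivity in Eq. (5′) of that paper is $1/\sigma_H$, rather than the off-diagonal element of the inverse tensor. Spin-orbit coupling is also needed: for collinear spins without it, $s\to-s$ is a spin rotation, so $F_\ell=0$ and $\sigma_H=O(B)$.

The behaviour anticipated in [5] appears in the Hall coefficient, which diverges at $T_c$ in weak field. If the usual scaling form of $m$ is granted, (22) transfers it to $\rho_H$. In the scaling limit the maximum of $|\partial\rho_H/\partial B|$ is then that of the susceptibility, with a shift proportional to $B^{8/15}$ and a height proportional to $B^{-14/15}$. The scaling form is an additional input for this last statement only.

**The Fisher–Langer singularity.** Even spin correlations, such as the exchange energy, contain a term $t\ln|t|$, and this is the origin of the resistive anomaly of [8]. A decoupling $\langle sss\rangle\approx m\langle ss\rangle$ would put the same term into $\sigma_H/m$. Equation (5) shows that it is absent from every odd local correlation divided by $m$.

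Above $T_c$, in weak field, $B/m=O(|t|^{7/4})$. The coefficient $R_s=\rho_H/m$ then satisfies

$$R_s=\rho_{xx}^2\big[K_0+K_1t+O(|t|^{1+\theta})\big]. \tag{23}$$

Below $T_c$, at zero field, the same formula holds with $\rho_{xx}^2+\rho_H^2$ in place of $\rho_{xx}^2$, and with the same $K_0$ and $K_1$.

Ye et al. [7] argued that $R_s$ and $\rho_{xx}$ share their critical behaviour. For the present films, (23) proves such a relation and fixes its amplitude: any $t\ln|t|$ term in $\ln|R_s|$ above $T_c$ is exactly twice that in $\ln\rho_{xx}$. This holds whichever scattering processes contribute to (3). The statement is at fixed chemical potential. At fixed density, $K_0$ and $K_1$ must be evaluated at the actual $\mu(T,B)$, which can supply a further singular term.

**Range of validity.** The core spins are classical and static, and the electrons act on them only through $A$. The rate $\Gamma$ is held fixed, and the constants depend on it. The relaxation-time formula (3) does not include the electrostatic redistribution of current in an inhomogeneous film. The exponent $\theta$ has not been optimized. Three-dimensional Heisenberg magnets, including the bulk manganites discussed in [3, 7], are not covered by the proof.

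## IV. CONCLUSION

The Hall conductivity of an easy-axis ferromagnetic film has been determined near the Curie point, within the relaxation-time Kubo formula, without expanding in the electron–spin coupling or approximating the spin fluctuations. It equals the magnetization times a coefficient that passes through $T_c$ with a single slope, up to a term of order $B$. The Hall resistivity has the Ising exponents, and at fixed chemical potential the energy-like anomaly of the anomalous Hall coefficient comes entirely from the diagonal resistivity. Simultaneous measurements of $\rho_H$, $\rho_{xx}$ and the magnetization in easy-axis films could test (21) and (23).
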